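\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\wA}{\widetilde A}
\newcommand{\Ami}{A_{\min}}
\newcommand{\Ama}{A_{\max}}
\newcommand{\Kp}{K^{\prime\bar\lambda}}
\newcommand{\Pp}{P^{\prime\bar\lambda}}
\newcommand{\Zp}{Z'_{\bar\lambda}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Kre\u\i{}n resolvent formulas in $C^{1,1}$ domains by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper gives a short proof of Grubb's theorems on $M$-functions and
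Kre\u\i{}n resolvent formulas for nonselfadjoint second-order strongly
elliptic operators on $C^{1,1}$ domains. This includes the regularity of
parameter-elliptic Neumann-type realisations, and the description of their
$M$-function as a pseudodifferential operator of order $-1$ plus a
lower-order term. The nonsmooth pseudodifferential calculus is replaced by
Cauchy's estimates for the solution of the constant-coefficient problem,
regarded as a holomorphic function of the coefficients.
\end{abstract}

\maketitle

\section{Introduction.}

A Kre\u\i{}n resolvent formula expresses the resolvent of a realisation
$\wA$ of an elliptic operator $A$ through the Dirichlet resolvent and a
family $M(\lambda)$ of operators on the boundary. For smooth nonselfadjoint
problems such formulas were obtained by Brown, Grubb and Wood \cite{BGW09},
on the basis of the extension theory of \cite{G68}. Grubb \cite{G08} carried
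them over to $C^{1,1}$ domains. Her main results are the two theorems of
Section 6 there. The first gives the $M$-function and the Kre\u\i{}n formula
for general Neumann-type conditions. The second treats parameter-elliptic
first-order differential boundary conditions with Lipschitz coefficients. It
shows that $D(\wA)\subset H^2(\Omega)$ and that $M(\lambda)$ is an elliptic
pseudodifferential operator ($\psi$do) up to a lower-order term, and it
identifies $\wA^*$.

The proofs in \cite{G08} rest on Abels' nonsmooth version \cite{A05} of the
Boutet de Monvel calculus. The Dirichlet resolvent, the Poisson operator, the
Dirichlet-to-Neumann operator and $M(\lambda)$ are analysed in turn, and
exact inverses are reached by Agmon's addition of a variable. Abels, Grubb
and Wood \cite{AGW14} treat rougher domains by extending that calculus. There
are also treatments without $\psi$do's, by Posilicano and Raimondi
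\cite{PR09}, Gesztesy and Mitrea \cite{GM11} and Behrndt and Micheler
\cite{BM14} for symmetric operators, and by Behrndt \cite{B23} for abstract
adjoint pairs. These give results of the kind in the first theorem.

In the present paper both theorems are proved, as Theorems \ref{ThmKrein} and
\ref{ThmMain}, from standard Sobolev space theory and the $H^2$-regularity of
the Dirichlet problem. The first follows by transposition, as in Lions and
Magenes \cite{LM72} and \cite{PR09}; no new idea is claimed there. The main
simplification concerns the second. We write the boundary condition as a
conormal condition, solve the halfspace problem with an arbitrary constant
coefficient matrix $z$, and substitute the variable matrix for $z$. The
solution is holomorphic in $z$, so the errors are controlled by the chain
rule, Cauchy's estimates and Plancherel's theorem. The one inequality
obtained in this way, \eqref{key}, gives the solvability and, together with
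Nirenberg's difference quotients \cite{N55}, the regularity and the structure
of $M(\lambda)$. No continuity, composition or coordinate change theorem for
$\psi$do's is used, and the structure of the three intermediate operators is
not needed.

Bounded domains, exterior domains and perturbed halfspaces are covered, and
the coefficients of $A$ need only be Lipschitz. We state boundary conditions
in terms of the conormal derivative. Remark \ref{RemNu} gives the translation
to the notation of \cite{G08}. It also shows that the smoothness hypothesis
for the assertion on $\wA^*$ has to be understood in the conormal form, since
the assertion can otherwise fail.

\section{Preliminaries.}

Let $n\ge2$, and let $\Omega\subset\R^n$ be an open set of class $C^{1,1}$
which is bounded, or has bounded complement, or coincides with $\R^n_+$
outside a ball. Its boundary is $\Sigma$, with interior unit normal $\vec n$.
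``Lipschitz'' will include boundedness, and the dot product is bilinear. Let
\[
Au=-\dv(a\nabla u)+b\cdot\nabla u+a_0u,\qquad
\operatorname{Re}\,a(x)\zeta\cdot\zeta\gtrsim|\zeta|^2\quad
(x\in\overline\Omega,\ \zeta\in\R^n),
\]
with complex coefficients, where $a=a^T$ and $b$ are Lipschitz and
$a_0\in L_\infty$. The operators in \cite{G08} have this form, and so does
the formal adjoint $A'$.

We cover $\Sigma$ by finitely many charts $W_j$. After a rigid motion, the
coordinates $y=(y',t)=(x',x_n-f_j(x'))$, $f_j\in C^{1,1}$, carry $W_j$ to
$W_j'\times\,]-\delta,\delta[\,$ and $W_j\cap\Omega$ to
$W_j'\times\,]0,\delta[\,$. Here $\delta$ can be taken as small as we like.
For a perturbed halfspace, one $W'_j$ is the exterior of a ball, with
$f_j=0$. The coordinate change preserves volume, and the surface measure is
$J_j\,dy'$ with $J_j=(1+|\nabla f_j|^2)^{1/2}$ Lipschitz. We take real
$C^{1,1}$ functions $\eta_j,\tilde\eta_j$, supported at positive distance
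from the complement of $W_j$, with $\sum\eta_j=1$ on $\Sigma$ and
$\tilde\eta_j=1$ near $\operatorname{supp}\eta_j$. The index $j$ is omitted
when one chart is considered.

The norm in $H^s(\Omega)$ is $\|\cdot\|_s$, and $(\cdot,\cdot)$ is the scalar
product in $H=L_2(\Omega)$. We write $H^s$ for $H^s(\Sigma)$, $|s|\le2$. The
spaces of negative order are defined by the duality $(\cdot,\cdot)_\Sigma$
extending the scalar product in $L_2(\Sigma)$. The norm in $H^s$ or
$H^s(\R^{n-1})$ is $|\cdot|_s$. These spaces form interpolation scales, and
Lipschitz functions are multipliers in them for $|s|\le1$.

Let $\gamma_0u=u|_\Sigma$, $\gamma_1u=\vec n\cdot\gamma_0\nabla u$, and
\[
\chi u=\vec n\cdot\gamma_0(a\nabla u),\qquad
\chi'v=\vec n\cdot\gamma_0(\bar a\nabla v+\bar bv).
\]
By the divergence theorem,
\begin{equation}\label{green}
(Au,v)-(u,A'v)=(\chi u,\gamma_0v)_\Sigma-(\gamma_0u,\chi'v)_\Sigma,
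\qquad u,v\in H^2(\Omega).
\end{equation}
With $s_0=a\vec n\cdot\vec n$ and $\nabla_\Sigma$ the tangential gradient,
\begin{equation}\label{tau}
\chi=s_0\gamma_1+\tau\gamma_0,\qquad
\tau=(a\vec n-s_0\vec n)\cdot\nabla_\Sigma .
\end{equation}

We use two textbook facts, see Grisvard \cite[Sections 1.5, 2.2]{Gr85} and
McLean \cite[Chapter 4]{M00}. (For unbounded $\Omega$, a cut-off reduces them
to the cases of a bounded domain and of $\R^n$ or $\R^n_+$.)

\smallskip
$1^\circ$ The map $\gamma_0:H^1(\Omega)\to H^{1/2}$ is continuous with kernel
$H^1_0(\Omega)$. The map
$\{\gamma_0,\gamma_1\}:H^2(\Omega)\to H^{3/2}\times H^{1/2}$ is continuous
and surjective with kernel $H^2_0(\Omega)$. By \eqref{tau} the same holds for
$\{\gamma_0,\chi\}$, and likewise for $\{\gamma_0,\chi'\}$.

$2^\circ$ The Dirichlet realisation $A_\gamma$, defined on
$\{u\in H^1_0(\Omega)\mid Au\in H\}$, has domain
$H^2(\Omega)\cap H^1_0(\Omega)$. Its adjoint is the Dirichlet realisation of
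$A'$.
\smallskip

As in \cite{G08}, it is assumed that $0$ lies in the resolvent set
$\varrho(A_\gamma)$. Let $\Ami$ and $\Ami'$ be $A$ and $A'$ with domain
$H^2_0(\Omega)$, and put
\begin{gather*}
\Ama=(\Ami')^*,\qquad \Ama'=\Ami^*,\\
Z_\lambda=\ker(\Ama-\lambda),\qquad \Zp=\ker(\Ama'-\bar\lambda).
\end{gather*}
The maximal domains carry their graph norms. The index $\lambda=0$ is often
omitted.

\section{The resolvent formula.}

For $\lambda\in\varrho(A_\gamma)$, let $R_\lambda=(A_\gamma-\lambda)^{-1}$,
and define operators from $H^{-1/2}$ to $H$ by
\[
K^\lambda=(\chi'R_\lambda^*)^*,\qquad \Kp=(\chi R_\lambda)^*.
\]
The following considerations apply equally to the primed operators. By
$1^\circ$ and $2^\circ$, $\chi'R_\lambda^*$ maps $H$ onto $H^{1/2}$ with
kernel $\ran(\Ami'-\bar\lambda)$. Hence $K^\lambda$ is a homeomorphism of
$H^{-1/2}$ onto the orthogonal complement of this kernel, which is
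$Z_\lambda$. Inserting $v=R_\lambda^*f$, $f\in H$, in \eqref{green}, we find
\begin{equation}\label{decomp}
u=R_\lambda(A-\lambda)u+K^\lambda\gamma_0u
\end{equation}
for $u\in H^2(\Omega)$. In particular, $K^\lambda$ maps $H^{3/2}$
continuously into $H^2(\Omega)$. It follows that $H^2(\Omega)$ is dense in
$D(\Ama)=D(A_\gamma)\dot+K^0H^{-1/2}$.

For $u\in H^2(\Omega)$ we have
\[
|\gamma_0u|_{-1/2}+|\chi u|_{-3/2}\lesssim\|u\|_0+\|Au\|_0 .
\]
For $\gamma_0u$ this is seen from \eqref{decomp}. For $\chi u$ it is seen
from \eqref{green}, when $v$ is chosen with $\chi'v=0$, with $\gamma_0v$
prescribed, and with $\|v\|_2\lesssim|\gamma_0v|_{3/2}$. So $\gamma_0$,
$\chi$ and \eqref{decomp} extend by continuity to $D(\Ama)$. Then
\eqref{decomp} shows that the restriction $\gamma_{Z_\lambda}$ of $\gamma_0$
to $Z_\lambda$ is the inverse of $K^\lambda$. Taking adjoints in the primed
version, we get
\begin{equation}\label{Kstar}
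(\Kp)^*=(\gamma_{\Zp}^*)^{-1}\pr_{\Zp},
\end{equation}
where $\pr$ denotes orthogonal projection. This operator has kernel
$\ran(\Ami-\lambda)$ and right inverse $\gamma^*_{\Zp}$. (Injections of
subspaces into $H$ are not written.)

The Dirichlet-to-Neumann operators are $P^\lambda=\chi K^\lambda$ and
$\Pp=\chi'\Kp$. They map $H^s$ continuously to $H^{s-1}$ for $s=\frac32$ and
$s=-\frac12$, hence for the values in between. By \eqref{green} and
continuity,
\begin{equation}\label{Padj}
(P^\lambda\varphi,\psi)_\Sigma=(\varphi,\Pp\psi)_\Sigma,\qquad
\varphi\in H^{-1/2},\ \psi\in H^{3/2}.
\end{equation}
An application of $\chi$ to \eqref{decomp} gives
\begin{equation}\label{Gamma}
\Gamma^\lambda u:=\chi u-P^\lambda\gamma_0u=(\Kp)^*(A-\lambda)u\in H^{1/2},
\qquad u\in D(\Ama).
\end{equation}
With $\Gamma=\Gamma^0$, it follows that
\begin{equation}\label{Pdiff}
P^\lambda-P^0=\Gamma K^\lambda=\lambda(K^{\prime0})^*K^\lambda
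\in\mathcal L(H^{-1/2},H^{1/2}).
\end{equation}

From \cite{G68, G08} we need only some definitions. Write
$u^\lambda_\zeta=u-R_\lambda(A-\lambda)u$. The realisation $\wA\subset\Ama$
\emph{corresponding to} a closed, densely defined operator $T:Z\to Z'$ is the
closed operator with domain
\[
D(\wA)=\{u\in D(\Ama)\mid u^0_\zeta\in D(T),\ Tu^0_\zeta=\pr_{Z'}Au\}.
\]
The operator $T^\lambda$ sends $u^\lambda_\zeta$ to $\pr_{\Zp}(A-\lambda)u$,
for $u\in D(\wA)$. These operators are carried over to operators from
$H^{-1/2}$ to $H^{1/2}$ by
\[
L=(\gamma_{Z'}^*)^{-1}T\gamma_Z^{-1},\qquad
L^\lambda=(\gamma_{\Zp}^*)^{-1}T^\lambda\gamma_{Z_\lambda}^{-1}.
\]
Every closed, densely defined $L$ arises in this way.

\begin{theorem}\label{ThmKrein}
Let $\wA$, $T$ and $L$ be as above, and set $C=L+P^0$. Then $D(\wA)$ consists
of the $u\in D(\Ama)$ with $\gamma_0u\in D(L)$ and $\chi u=C\gamma_0u$.
Moreover:

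{\rm(i)} For $\lambda\in\varrho(A_\gamma)$, $P^0-P^\lambda$ is bounded from
$H^{-1/2}$ to $H^{1/2}$, and $L^\lambda=L+P^0-P^\lambda$ with domain $D(L)$.

{\rm(ii)} For $\lambda\in\varrho(\wA)$, the formula
\[
M_L(\lambda)=\gamma_0\bigl(I-(\wA-\lambda)^{-1}(\Ama-\lambda)\bigr)
A_\gamma^{-1}\gamma_{Z'}^*
\]
defines a holomorphic family in $\mathcal L(H^{1/2},H^{-1/2})$. It is the
$M$-function, in the sense that $M_L(\lambda)\psi=\gamma_0u$ for the unique
$u\in Z_\lambda$ with $\gamma_0u\in D(L)$ and $\chi u-C\gamma_0u=\psi$.

{\rm(iii)} For $\lambda\in\varrho(\wA)\cap\varrho(A_\gamma)$,
$M_L(\lambda)=-(L^\lambda)^{-1}=-(C-P^\lambda)^{-1}$.

{\rm(iv)} For $\lambda\in\varrho(A_\gamma)$,
\[
\ker(\wA-\lambda)=K^\lambda\ker L^\lambda,\qquad
\ran(\wA-\lambda)=\gamma_{\Zp}^*\ran L^\lambda+\ran(\Ami-\lambda),
\]
and hence $H\ominus\ran(\wA-\lambda)=\Zp\ominus\gamma_{\Zp}^*\ran L^\lambda$.

{\rm(v)} For $\lambda\in\varrho(\wA)\cap\varrho(A_\gamma)$,
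\begin{align*}
(\wA-\lambda)^{-1}&=(A_\gamma-\lambda)^{-1}-K^\lambda M_L(\lambda)(\Kp)^*\\
&=(A_\gamma-\lambda)^{-1}
-\gamma_{Z_\lambda}^{-1}M_L(\lambda)(\gamma_{\Zp}^*)^{-1}\pr_{\Zp}.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{decomp}, \eqref{Kstar} and \eqref{Gamma}, the definition of
$D(\wA)$ reads $\gamma_0u\in D(L)$, $\Gamma u=L\gamma_0u$. This is the
stated boundary condition. For $\psi\in H^{1/2}$, the function
$w_\psi=A_\gamma^{-1}\gamma_{Z'}^*\psi$ has $\gamma_0w_\psi=0$ and
$\Gamma w_\psi=\psi$. So $K^0\varphi+w_{L\varphi}\in D(\wA)$ for
$\varphi\in D(L)$, and $\gamma_0D(\wA)=D(L)$. The definition of $L^\lambda$
reads
\[
L^\lambda\gamma_0u=\Gamma^\lambda u=\Gamma u+(P^0-P^\lambda)\gamma_0u,
\qquad u\in D(\wA).
\]
With \eqref{Pdiff} this gives (i), and the boundary condition can be written
$\Gamma^\lambda u=L^\lambda\gamma_0u$.

The function $u=w_\psi-(\wA-\lambda)^{-1}(A-\lambda)w_\psi$ solves the
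problem in (ii), and two solutions differ by an element of
$\ker(\wA-\lambda)=\{0\}$. Since $(\wA-\lambda)^{-1}$ is holomorphic with
values in $\mathcal L(H,D(\Ama))$, (ii) follows.

Let $\lambda\in\varrho(A_\gamma)$. The solutions of $(\Ama-\lambda)u=f$ are
$u=R_\lambda f+K^\lambda\varphi$, $\varphi\in H^{-1/2}$, and by
\eqref{Gamma},
\begin{equation}\label{equiv}
u\in D(\wA)\iff\varphi\in D(L)\text{ and }L^\lambda\varphi=(\Kp)^*f.
\end{equation}
In view of \eqref{Kstar}, this shows (iv). If also $\lambda\in\varrho(\wA)$,
then $L^\lambda$ is injective by (iv), and $-L^\lambda M_L(\lambda)=I$ by
(ii). This is (iii), and (v) follows from \eqref{equiv} and \eqref{Kstar}.
\end{proof}

\section{An approximate solution operator.}

From now on $C$ is a differential operator
\[
C=c\cdot\nabla_\Sigma+c_0,
\]
where the complex tangential vector field $c$ and the function $c_0$ are
Lipschitz. We consider a ray $\lambda=-\mu^2e^{i\theta}$, $\mu\in\R$, and
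assume \emph{parameter-ellipticity}:
\begin{equation}\label{pe}
|a(x)\zeta\cdot\zeta-\lambda|\gtrsim|\zeta|^2+\mu^2,\qquad
|l(y',\xi,\mu)|\gtrsim\ang\xi_\mu:=(|\xi|^2+\mu^2)^{1/2},
\end{equation}
uniformly in $x\in\overline\Omega$, $\zeta\in\R^n$, and in $y'\in W'$,
$\xi\in\R^{n-1}$ for each chart. Here $l$ is the principal symbol of
$C-P^\lambda$ with $\lambda$ included; it is written out in \eqref{l} below.
The first inequality is automatic when $\cos\theta\ge0$. For other rays it is
implicit in \cite{G08}, where the hypothesis is used as the ellipticity of
the boundary problem with $\mu$ as an extra cotangent variable.

We first turn $\chi u=C\gamma_0u$ into a conormal condition, by a classical
device for oblique derivatives (cf.\ Lions \cite{L56}). Extend
$m=c\,\vec n^{\,T}-\vec n\,c^T$ to an antisymmetric Lipschitz matrix on
$\overline\Omega$, and set $\tilde a=a+m$. Then
$\vec n\cdot m\nabla u=-c\cdot\nabla u$ on $\Sigma$, and
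$\dv(m\nabla u)=\sum(\partial_jm_{jk})\partial_ku$ in $\Omega$. The latter
extends to $u\in H^1(\Omega)$ by density. Thus $A=-\dv\tilde a\nabla+B$,
where $B$ is of first order with bounded coefficients. For the forms
\[
q(u,w)=(\tilde a\nabla u,\nabla w)-\lambda(u,w),\qquad
q_1(u,w)=(Bu,w)+(c_0\gamma_0u,\gamma_0w)_\Sigma
\]
on $H^1(\Omega)$, we have, when $u\in H^2(\Omega)$,
\begin{equation}\label{half}
(q+q_1)(u,w)=((A-\lambda)u,w)+(C\gamma_0u-\chi u,\gamma_0w)_\Sigma .
\end{equation}
In a chart, $q$ keeps its form, with $\tilde a$ replaced by the Lipschitz
matrix $g=(\partial y/\partial x)\,\tilde a\,(\partial y/\partial x)^T$. At
$t=0$, $(g\nabla_yu)_n=J\,\vec n\cdot\tilde a\nabla_xu$.

Next, let $z$ be a constant complex $n\times n$ matrix with
$z\zeta\cdot\zeta\ne\lambda$ for all real $(\zeta,\mu)\ne0$. For
$(\xi,\mu)\in\R^n\setminus0$, the equation $z\zeta\cdot\zeta=\lambda$ with
$\zeta=(\xi,\sigma)$ is quadratic in $\sigma$ and has no real root. The roots
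are opposite for $\xi=0$, and $\R^n\setminus0$ is connected. So there is
always one root $\sigma_+$ in the upper and one root $\sigma_-$ in the lower
half-plane. Being simple, they are holomorphic in $z$ and smooth in
$(\xi,\mu)$, and they are homogeneous of degree $1$ in $(\xi,\mu)$. Put
\begin{equation}\label{ell}
\ell(z,\xi,\mu)=-i\Bigl(\sum_{k<n}z_{nk}\xi_k+z_{nn}\sigma_+\Bigr)
=i\Bigl(\sum_{k<n}z_{kn}\xi_k+z_{nn}\sigma_-\Bigr).
\end{equation}
The two expressions agree by the formula for $\sigma_++\sigma_-$. The
decaying solution $u=e^{iy'\cdot\xi+it\sigma_+}$ of
$-\dv z\nabla u=\lambda u$ satisfies $-(z\nabla u)_n=\ell u$. The principal
symbol of $C-P^\lambda$ is defined by applying the principal part of
$C\gamma_0-\chi$ to this solution, with coefficients frozen at $(y',0)$. Thus
\begin{equation}\label{l}
l(y',\xi,\mu)=J(y')^{-1}\ell(g(y',0),\xi,\mu).
\end{equation}

Let $\mathcal E_\theta$ be the set of those $z$ as above for which $\ell\ne0$
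whenever $(\xi,\mu)\ne0$. It is open, by homogeneity. When $(z,\theta)$ is
replaced by $(z^*,-\theta)$, $\sigma_+$ is replaced by $\bar\sigma_-$, so
\eqref{ell} shows that $\ell$ is replaced by $\bar\ell$. Hence
\begin{equation}\label{adj}
z\in\mathcal E_\theta\iff z^*\in\mathcal E_{-\theta}.
\end{equation}
By \eqref{pe}, the matrices $g(y',0)$ lie in a compact subset of
$\mathcal E_\theta$. We fix $\delta$ so small that the matrices $g(y',t)$,
$0\le t<\delta$, also lie in a compact set
$\mathcal K\subset\mathcal E_\theta$. Let $\mathcal O$ be an open
neighbourhood of $\mathcal K$ with compact closure in $\mathcal E_\theta$.
There is a $\kappa>0$ such that
\begin{equation}\label{bounds}
\operatorname{Im}\sigma_+\ge\kappa\ang\xi_\mu,\qquad
|\sigma_+|\le\kappa^{-1}\ang\xi_\mu,\qquad
|\ell|\ge\kappa\ang\xi_\mu\qquad(z\in\mathcal O).
\end{equation}

The next lemma takes the place of the symbolic calculus. The symbols
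$\partial_k$, $\nabla$, $\dv$ refer to the variable $y$.

\begin{lemma}\label{LemSub}
Let $U(z,y)$ be $C^1$ on $\mathcal O\times\overline{\R}{}^n_+$ and
holomorphic in $z$. With $dz$ denoting Lebesgue measure, set
\[
U^\sharp(y)=U(g(y),y),\qquad
[U](y)=\Bigl(\int_{\mathcal O}|U(z,y)|^2\,dz\Bigr)^{1/2}.
\]
Then almost everywhere in the chart, with constants independent of $U$,
\[
|U^\sharp|\lesssim[U],\qquad
|\partial_k(U^\sharp)-(\partial_kU)^\sharp|\lesssim[U].
\]
For $k<n$, the same holds almost everywhere on $t=0$.
\end{lemma}

\begin{proof}
By the mean value property and Cauchy's estimates, $U(\cdot,y)$ and its first
$z$-derivatives are $O([U](y))$ on $\mathcal K$. By the chain rule, the
difference to be estimated equals
$\sum_{i,j}(\partial_kg_{ij})(\partial U/\partial z_{ij})^\sharp$, and
$\partial_kg$ is bounded.
\end{proof}

For $\mu\ge1$ we use the norms
\[
\|w\|_{1,\mu}=(\|\nabla w\|_0^2+\mu^2\|w\|_0^2)^{1/2},\qquad
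|h|_{s,\mu}=\|\ang\xi_\mu^s\hat h\|_{L_2(\R^{n-1})}.
\]
Integration of $\partial_t|w|^2$ in a chart gives
\begin{equation}\label{slice}
\sup_{0\le t<\delta}\|w(\cdot,t)\|_{L_2(W')}
\lesssim(\|w\|_0\|w\|_1)^{1/2}\le\mu^{-1/2}\|w\|_{1,\mu}.
\end{equation}
For $h\in\mathcal S(\R^{n-1})$, the function
\[
U(z,y)=(2\pi)^{1-n}\int e^{iy'\cdot\xi+it\sigma_+(z,\xi,\mu)}\,
\frac{\hat h(\xi)}{\ell(z,\xi,\mu)}\,d\xi
\]
is holomorphic in $z\in\mathcal O$ and solves
\begin{equation}\label{model}
-\dv z\nabla U=\lambda U\ \text{ for }t>0,\qquad
-(z\nabla U)_n=h\ \text{ for }t=0.
\end{equation}
We define $Vh=\tilde\eta JU^\sharp$, extended by zero to $\Omega$. By
\eqref{l}, its trace is $Sh$, where
\[
S=\OP(\tilde\eta/l),\qquad
\OP(p)h=(2\pi)^{1-n}\int e^{iy'\cdot\xi}p(y',\xi)\hat h(\xi)\,d\xi .
\]

\begin{proposition}\label{PropV}
$1^\circ$ Let $0<\varepsilon\le\frac12$. Uniformly in $\mu\ge1$, we have
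$\|Vh\|_{1,\mu}\lesssim|h|_{-1/2,\mu}$ and
\begin{equation}\label{key}
|q(Vh,w)-(\tilde\eta h,\gamma_0w)_\Sigma|
\lesssim\mu^{-\frac12-\varepsilon}|h|_{\varepsilon-1,\mu}\|w\|_{1,\mu},
\qquad w\in H^1(\Omega).
\end{equation}
So $V$ and these estimates extend to $h\in H^{-1/2}(\R^{n-1})$.

$2^\circ$ For fixed $\mu$, the commutators $[\partial_k,S]$, $k<n$, are
bounded from $H^{-1}(\R^{n-1})$ to $L_2(\R^{n-1})$, and $S$ is bounded from
$H^{s-1}(\R^{n-1})$ to $H^s(\R^{n-1})$ for $-1\le s\le0$.
\end{proposition}

\begin{proof}
Apply Plancherel's theorem for each $z$, use \eqref{bounds}, and integrate
over $\mathcal O$. This gives
\begin{equation}\label{planch}
\bigl|[\nabla^iU](\cdot,t)\bigr|_0^2\lesssim
\int\ang\xi_\mu^{2i-2}e^{-2\kappa t\ang\xi_\mu}|\hat h|^2\,d\xi,
\qquad i=0,1.
\end{equation}
Integration in $t$ gives $\|[U]\|_0\lesssim|h|_{-3/2,\mu}$ and
$\|[\nabla U]\|_0\lesssim|h|_{-1/2,\mu}$. With Lemma \ref{LemSub}, the bound
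for $Vh$ follows.

Consider the vector field $F=\tilde\eta J(z\nabla U)^\sharp$. By
\eqref{model} and Lemma \ref{LemSub}, applied to $U$ and to $z\nabla U$,
\[
|g\nabla Vh-F|\lesssim[U],\qquad|\dv F+\lambda Vh|\lesssim[\nabla U],\qquad
F_n|_{t=0}=-\tilde\eta Jh.
\]
Integration by parts in $(F,\nabla w)$ shows that
\[
q(Vh,w)-(\tilde\eta h,\gamma_0w)_\Sigma
=(g\nabla Vh-F,\nabla w)-(\dv F+\lambda Vh,w).
\]
The first term on the right is $O(|h|_{-3/2,\mu}\|w\|_1)$, and
$|h|_{-3/2,\mu}\le\mu^{-\frac12-\varepsilon}|h|_{\varepsilon-1,\mu}$. For the
second term, \eqref{planch} gives
\[
\bigl|[\nabla U](\cdot,t)\bigr|_0\lesssim
t^{\varepsilon-1}e^{-\kappa\mu t/2}|h|_{\varepsilon-1,\mu}.
\]
The integral of this over $t>0$ is
$O(\mu^{-\varepsilon}|h|_{\varepsilon-1,\mu})$. Together with \eqref{slice},
this proves \eqref{key}.

Lemma \ref{LemSub} and \eqref{planch} at $t=0$ show that $S$ and
$[\partial_k,S]$ map $H^{-1}(\R^{n-1})$ to $L_2(\R^{n-1})$. The case $s=-1$
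in $2^\circ$ follows from $S\partial_k=\partial_kS-[\partial_k,S]$, and the
remaining cases follow by interpolation.
\end{proof}

Insertion of variable coefficients in a constant-coefficient solution is the
idea of E.~E.~Levi's parametrix. The closest precedent known to us for $V$ is
in Maekawa and Miura \cite{MM13}. They use the operators with symbol
$e^{it\sigma_+}$ for the Dirichlet problem on a halfspace with a coercive,
$t$-independent Lipschitz matrix. They estimate the error in the dual of the
energy space, by means of bounds on $\xi$-derivatives of symbols and Schur's
lemma, and they also commute with tangential derivatives. Lemma \ref{LemSub}
is a holomorphic variant of the familiar proof of $L_2$-bounds by Sobolev
embedding in a frozen parameter.

\section{Solution of the Neumann-type problem.}

\begin{proposition}\label{PropH1}
For large $\mu$, $\lambda\in\varrho(A_\gamma)$, and the maps
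$u\mapsto q(u,\cdot)$ and $u\mapsto(q+q_1)(u,\cdot)$ are homeomorphisms of
$H^1(\Omega)$ onto its antidual.
\end{proposition}

\begin{proof}
All constants here are independent of $\mu$. By \eqref{slice},
\begin{equation}\label{q1}
|q_1(u,w)|\lesssim\mu^{-1}\|u\|_{1,\mu}\|w\|_{1,\mu}.
\end{equation}

First consider $H^1_0(\Omega)$. On each of the finitely many components of
$\Omega$, the arguments of $a(x)\zeta\cdot\zeta$, $\zeta\in\R^n\setminus0$,
fill an interval. Its closure lies in $]-\frac\pi2,\frac\pi2[\,$ and, by
\eqref{pe}, avoids $\theta+\pi$ modulo $2\pi$. So these values and
$e^{i\theta}$ lie in a closed sector of opening less than $\pi$. Hence there
is a locally constant function $\omega$ with $|\omega|=1$ and
\[
\operatorname{Re}\,\omega(a\zeta\cdot\bar\zeta-\lambda)
\gtrsim|\zeta|^2+\mu^2
\]
for real $\zeta$. This extends to complex $\zeta$ since $a=a^T$. For
$w\in H^1_0(\Omega)$, the contribution from $m$ to $q(\omega w,w)$ is
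$O(\|w\|_1\|w\|_0)$, because $\dv m\nabla$ is of first order. So for large
$\mu$,
\begin{equation}\label{coerc}
\operatorname{Re}q(\omega w,w)\gtrsim\|w\|_{1,\mu}^2,\qquad
w\in H^1_0(\Omega).
\end{equation}
By \eqref{q1} the same holds for $q+q_1$, and the Lax--Milgram lemma gives
$\lambda\in\varrho(A_\gamma)$.

Now let $w\in H^1(\Omega)$, and let $N(w)$ be the supremum of $|q(v,w)|$ over
$\|v\|_{1,\mu}\le1$. Proposition \ref{PropV} with $\varepsilon=\frac12$ gives
\[
|(\tilde\eta_jh,\gamma_0w)_\Sigma|
\lesssim\bigl(N(w)+\mu^{-1}\|w\|_{1,\mu}\bigr)|h|_{-1/2,\mu}.
\]
By duality, this bounds the norm $|\varphi_j|_{1/2,\mu}$ of
$\varphi_j=J_j\tilde\eta_j\gamma_0w$. The function
$w_1=\sum_j\eta_jJ_j^{-1}\OP(e^{-t\ang\xi_\mu})\varphi_j$ has the same trace
as $w$, and by Plancherel's theorem,
\[
\|w_1\|_{1,\mu}\lesssim{\sum}_j|\varphi_j|_{1/2,\mu}
\lesssim N(w)+\mu^{-1}\|w\|_{1,\mu}.
\]
By \eqref{coerc},
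$\|w-w_1\|_{1,\mu}\lesssim N(w-w_1)\lesssim N(w)+\|w_1\|_{1,\mu}$. Hence
$\|w\|_{1,\mu}\lesssim N(w)$ for large $\mu$.

In view of \eqref{adj}, the same argument applies to the adjoint form, which
is defined from $\tilde a^*$ and $\bar\lambda$. So the operator defined by
$q$ and its adjoint are both bounded below, uniformly in $\mu$. The operator
therefore has a uniformly bounded inverse. By \eqref{q1} and a Neumann
series, it remains invertible when $q_1$ is added.
\end{proof}

In the following, $\mu$ is large and fixed, and constants may depend on it.
Let $\Lambda=\OP(\ang\xi)$, where $\ang\xi=(1+|\xi|^2)^{1/2}$, so that
$\Lambda^2=1-\sum_{k<n}\partial_k^2$. Define
\begin{equation}\label{Mtilde}
\widetilde M(\lambda)=-{\sum}_j\tilde\eta_j\Lambda^{-2}S_j\Lambda^2\eta_j
=-{\sum}_j\tilde\eta_j\Lambda^{-2}
\OP\bigl(\tilde\eta_j\ang\xi^2/l_j\bigr)\eta_j,
\end{equation}
each term being taken in its chart. Since $\ell$ is smooth and homogeneous,
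\eqref{l} and \eqref{bounds} show that the symbols in \eqref{Mtilde} satisfy
the $S^1_{1,0}$ estimates with respect to the $C^{0,1}$-norm in $y'$. Thus,
in the terminology of \cite{G08}, $\widetilde M(\lambda)$ is a $\psi$do of
order $-1$ and H\"older smoothness $(0,1)$ in \emph{order-reduced $x$-form},
that is, with a power of $\Lambda$ to the left of $\OP$. It is elliptic, with
principal symbol $-1/l$. By Proposition \ref{PropV} $2^\circ$, it maps $H^s$
continuously to $H^{s+1}$ for $0\le s\le1$.

\begin{proposition}\label{PropReg}
The operator $C-P^\lambda$ is a homeomorphism of $H^{3/2}$ onto $H^{1/2}$,
and
\begin{equation}\label{low}
|\varphi|_{1/2}\lesssim|(C-P^\lambda)\varphi|_{-1/2},\qquad
\varphi\in H^{1/2}.
\end{equation}
For $0<\varepsilon\le\frac12$,
\begin{equation}\label{rem}
|(C-P^\lambda)^{-1}\psi+\widetilde M(\lambda)\psi|_{3/2}
\lesssim|\psi|_\varepsilon,\qquad\psi\in H^{1/2}.
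\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in H^{1/2}$, Proposition \ref{PropH1} gives a unique
$u\in H^1(\Omega)$ with
\begin{equation}\label{var}
(q+q_1)(u,w)=(\psi,\gamma_0w)_\Sigma\quad\text{for all }w\in H^1(\Omega),
\end{equation}
and $\|u\|_1\lesssim|\psi|_{-1/2}$. If $\psi=(C-P^\lambda)\varphi$ with
$\varphi\in H^{3/2}$, then $u=K^\lambda\varphi$ by \eqref{half}. This gives
\eqref{low} on $H^{3/2}$, and on $H^{1/2}$ by continuity.

Now let $\psi\in H^{1/2}$ be arbitrary, and put $\varphi=\gamma_0u$. In a
chart, let $d$ be a difference quotient with small step in the direction
$y_k$, $k<n$, and let $d^*$ be its adjoint with respect to $dy$. Then
\begin{multline*}
q(d(\eta u),w)-q(u,\eta d^*w)\\
=([g,d](\eta\nabla u),\nabla w)+(g\,d(u\nabla\eta),\nabla w)
-(g\nabla u,(\nabla\eta)d^*w).
\end{multline*}
This is $O(\|u\|_1\|w\|_1)$ uniformly in the step, since $g$ and $\nabla\eta$
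are Lipschitz. By \eqref{var}, with $h=\eta\psi$,
\[
q(u,\eta d^*w)=-(Bu,\eta d^*w)
+\int d(Jh-J\eta c_0\varphi)\,\overline{\gamma_0w}\,dy'.
\]
Here $\|\eta d^*w\|_0\lesssim\|w\|_1$,
$|d(J\eta c_0\varphi)|_{-1/2}\lesssim\|u\|_1$ and
$|d(Jh)-J\,dh|_0\lesssim|\psi|_0$. Therefore
\begin{equation}\label{dq}
q(d(\eta u),w)=(dh,\gamma_0w)_\Sigma+O(|\psi|_0\|w\|_1).
\end{equation}
Since $|dh|_{-1/2}\lesssim|\psi|_{1/2}$, Proposition \ref{PropH1} shows that
$d(\eta u)$ stays bounded in $H^1(\Omega)$ as the step tends to $0$. So
$\partial_k(\eta u)\in H^1(\Omega)$, its trace is $\partial_k(\eta\varphi)$,
and \eqref{dq} holds with $d$ replaced by $\partial_k$.

In particular, $\varphi\in H^{3/2}$. By \eqref{var}, $Au=\lambda u$ in
$\Omega$. Then $u-K^0\varphi\in D(A_\gamma)$, so $u\in H^2(\Omega)$. Now
\eqref{half} and \eqref{var} give $(C-P^\lambda)\varphi=\psi$. Together with
\eqref{low}, this proves the first assertion.

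Finally, compare \eqref{dq} with \eqref{key} applied to $\partial_kh$. Since
$\tilde\eta\,\partial_kh=\partial_kh$,
\[
|q(\partial_k(\eta u)-V\partial_kh,w)|\lesssim|\psi|_\varepsilon\|w\|_1 .
\]
By Proposition \ref{PropH1} and the trace theorem,
\[
|\partial_k(\eta\varphi)-S\partial_kh|_{1/2}\lesssim|\psi|_\varepsilon .
\]
Apply $\partial_k$ and sum over $k<n$. The functions
$[\partial_k,S]\partial_kh$, $Sh$ and $\eta\varphi$ have $L_2$-norms
$O(|\psi|_0)$, so we obtain
\[
|\eta\varphi-\Lambda^{-2}S\Lambda^2h|_{3/2}
=|\Lambda^2(\eta\varphi)-S\Lambda^2h|_{-1/2}\lesssim|\psi|_\varepsilon .
\]
Multiplication by $\tilde\eta$ and summation over the charts give
\eqref{rem}.
\end{proof}

Solvability in $H^2(\Omega)$ of parameter-elliptic problems is of course
classical; for weak smoothness assumptions see Agranovich, Denk and Faierman
\cite{ADF97}. The advantage of the above argument is that it also yields
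\eqref{low} and \eqref{rem}.

\section{The realisation and its $M$-function.}

It remains to interpret these results for $\wA$. The formal adjoint of $C$ is
\[
C^*=C_1+c_0',\qquad C_1=-\bar c\cdot\nabla_\Sigma,\qquad
c_0'=\bar c_0-\dv_\Sigma\bar c\in L_\infty(\Sigma).
\]
Let $X=H^{-1/2}$ if $c_0'$ is Lipschitz, and $X=L_2(\Sigma)$ otherwise. Then
$C:X\to H^{-3/2}$ is defined by transposition. (For general $c'_0$, $C$ need
not be defined on $H^{-1/2}$.) Let $\wA\subset\Ama$ and $L=C-P^0$ have the
domains
\begin{equation}\label{dom}
\begin{aligned}
D(\wA)&=\{u\in D(\Ama)\mid\gamma_0u\in X,\ \chi u=C\gamma_0u\},\\
D(L)&=\{\varphi\in X\mid(C-P^0)\varphi\in H^{1/2}\}.
\end{aligned}
\end{equation}
By \eqref{Gamma}, $u\in D(\wA)$ means that $\gamma_0u\in D(L)$ and
$\Gamma u=L\gamma_0u$.

Proposition \ref{PropReg} also applies to $A'$, $\chi'$, $\bar\lambda$ and
$C_1$, and any Lipschitz function may be added to $C_1$. Indeed, the matrix
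that then takes the place of $\tilde a$ is $\bar a-\bar m=\tilde a^*$, so
\eqref{adj} gives parameter-ellipticity. The term
$\vec n\cdot\bar b\,\gamma_0$ in $\chi'$ can be included in the zero-order
coefficient of the boundary operator. We take $\mu$ large enough for the
primed problems as well.

Clearly $H^{3/2}\subset D(L)$. Conversely, let $\varphi\in D(L)$. By
\eqref{Pdiff}, $(C-P^\lambda)\varphi\in H^{1/2}$. After subtracting an
element of $H^{3/2}$ from $\varphi$, we may assume that
$(C-P^\lambda)\varphi=0$. For $\psi\in H^{3/2}$, \eqref{Padj} and the primed
version of \eqref{low} then give
\[
|(\varphi,(C_1-\Pp)\psi)_\Sigma|=|(\varphi,c_0'\psi)_\Sigma|
\lesssim\|\varphi\|_X|\psi|_{1/2}
\lesssim\|\varphi\|_X|(C_1-\Pp)\psi|_{-1/2}.
\]
Since $(C_1-\Pp)\psi$ runs through all of $H^{1/2}$, it follows that
$\varphi\in H^{1/2}$. Then $\varphi=0$ by \eqref{low}. Thus $D(L)=H^{3/2}$.

Now $L+P^0-P^\lambda$ has an inverse in $\mathcal L(H^{1/2},H^{-1/2})$, so it
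is closed. By \eqref{Pdiff}, $L$ is closed too, and it is densely defined.
Hence Theorem \ref{ThmKrein} applies to $\wA$. Part (iv) shows that
$\lambda\in\varrho(\wA)$, and part (iii) with \eqref{rem} describes
$M_L(\lambda)$. By \eqref{decomp},
$D(\wA)\subset D(A_\gamma)+K^0H^{3/2}\subset H^2(\Omega)$.

Suppose finally that $c_0'$ is Lipschitz. The same conclusions then hold for
$L'=C^*-P^{\prime0}$ and for the realisation $\wA'$ of $A'$ defined by
$\chi'v=C^*\gamma_0v$. By \eqref{green} and \eqref{Padj},
\[
\wA'-\bar\lambda\subset(\wA-\lambda)^*,\qquad
L'+P^{\prime0}-\Pp\subset(L+P^0-P^\lambda)^*.
\]
In each inclusion the left member is surjective and the right member is
injective, so they are equal. Thus $\wA^*=\wA'$ and, by \eqref{Padj} and
\eqref{Pdiff}, $L^*=L'$. If $A=A'$, then $\chi=\chi'$ on $D(A_\gamma)$, so
$\Gamma=\chi A_\gamma^{-1}\Ama$ equals its primed counterpart. If moreover
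$L$ is symmetric on $H^{3/2}$, then $L=L'$, and hence $\wA=\wA'$.

We have proved:

\begin{theorem}\label{ThmMain}
Let $\Omega$ and $A$ be as in Section {\rm2}. Let $C$ be a first-order
differential operator on $\Sigma$ with Lipschitz coefficients, such that
\eqref{pe} holds on the ray $\lambda=-\mu^2e^{i\theta}$. Define $\wA$ and $L$
by \eqref{dom}.

$1^\circ$ $L$ is closed with $D(L)=H^{3/2}(\Sigma)$, Theorem
{\rm\ref{ThmKrein}} applies, and $D(\wA)\subset H^2(\Omega)$. All large
$\lambda$ on the ray lie in $\varrho(\wA)\cap\varrho(A_\gamma)$, and for
these,
\[
M_L(\lambda)=-(C-P^\lambda)^{-1}=\widetilde M(\lambda)+\mathcal R(\lambda).
\]
Here $\widetilde M(\lambda)$ is the elliptic $\psi$do \eqref{Mtilde} of order
$-1$ and H\"older smoothness $(0,1)$, in order-reduced $x$-form. The
remainder $\mathcal R(\lambda)$ extends to a bounded operator from
$H^\varepsilon$ to $H^{3/2}$ for every $\varepsilon\in\,]0,\frac12]$. In
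particular it is of lower order: it maps $H^{s-\vartheta}$ to $H^{s+1}$ for
$0<\vartheta<s\le\frac12$.

$2^\circ$ If $C^*$ also has Lipschitz coefficients, then
$L^*=C^*-P^{\prime0}$ with $D(L^*)=H^{3/2}(\Sigma)$, and $\wA^*$ is the
realisation of $A'$ with domain
$\{v\in H^2(\Omega)\mid\chi'v=C^*\gamma_0v\}$. In this case $\wA$ is
selfadjoint when $A$ and $L$ are formally selfadjoint.
\end{theorem}

We end with two remarks on the relation to the formulation in \cite{G08}.

\begin{remark}
The order reduction can also be made with $\Lambda^{-1}S\Lambda$ instead of
$\Lambda^{-2}S\Lambda^2$, as in the parametrix construction of \cite{G08}.
The operators $Q=S\Lambda$ and $Q_k=[\partial_k,Q]$ are bounded in
$L_2(\R^{n-1})$. With $G_r=(\Lambda^2+r^2)^{-1}$, the formula
$\Lambda=\frac2\pi\int_0^\infty(1-r^2G_r)\,dr$ gives
\[
[\Lambda,Q]=-\frac2\pi\sum_{k<n}\int_0^\infty
r^2G_r(\partial_kQ_k+Q_k\partial_k)G_r\,dr .
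\]
For $0<\varepsilon\le\frac12$, the integrand has norm
$O(\ang r^{-1-\varepsilon})$ from $H^\varepsilon(\R^{n-1})$ to
$H^{-\varepsilon}(\R^{n-1})$. So the difference $\Lambda^{-2}[\Lambda,Q]$
between the two forms maps $H^\varepsilon(\R^{n-1})$ to $H^{3/2}(\R^{n-1})$,
and it can be included in $\mathcal R(\lambda)$.
\end{remark}

\begin{remark}\label{RemNu}
In \cite{G08}, boundary conditions are written with
$\nu_1=s_0\gamma_1=\chi-\tau\gamma_0$, cf.\ \eqref{tau}. This replaces
$P^\lambda$ and $C$ by $P^\lambda-\tau$ and $C-\tau$. It does not change
$\Gamma$, $L$, $P^0-P^\lambda$, $C-P^\lambda$ or $M_L(\lambda)$, nor the
class of operators $C$ in Theorem \ref{ThmMain} $1^\circ$. When $\tau^*$ has
Lipschitz coefficients, $\tau$ acts on $H^{-1/2}$ and the two formulations
are equivalent throughout. This property is taken for granted in \cite{G08},
where the operator $\mathcal A_0'$ in Green's formula is said to have
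Lipschitz coefficients.

In general, however, the zero-order coefficient of $\tau^*$ involves the
curvature of $\Sigma$ and is only bounded. For rough $u$, the boundary
condition written with $\nu_1$ must then be read as $\Gamma u=L\gamma_0u$.
Moreover, the hypothesis in Theorem \ref{ThmMain} $2^\circ$ must be placed on
$C^*$ and not on $(C-\tau)^*$, as the following example shows.

Take $A=-\partial_1^2-2\partial_2^2$ on a bounded domain in $\R^2$, and
$C=\tau$. This is the condition $\nu_1u=0$, which is parameter-elliptic for
$\theta=0$. Let $\Sigma$ contain the graph of a function $f$ such that
$|f'|\le\frac12$ and $f''$ is bounded and monotone with a dense set of jumps.
On this arc, $\tau$ is $f'/(1+f'^2)$ times the arclength derivative, so
$c_0'$ is a nowhere vanishing continuous multiple of $f''$. If
$\psi\in D(L^*)\cap H^{3/2}$, then
$(C^*-P^{\prime0})\psi=L^*\psi\in H^{1/2}$, and hence $c_0'\psi\in H^{1/2}$.
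Functions in $H^{1/2}$ of one variable have no jumps, so the continuous
function $\psi$ vanishes on the arc. But $D(L^*)$ is dense in $H^{-1/2}$,
since $L$ is closed. Thus $D(L^*)\not\subset H^{3/2}$, although $C-\tau=0$.
\end{remark}

\bigskip
\noindent{\bf AMS Subject Classification: 35J25, 47A10, 35S05.}

\end{document}
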